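\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vl}{\boldsymbol{\lambda}}
\DeclareMathOperator{\Var}{Var}

\title{Greedy or Nothing:\\ A Classification of Greedily Approximable Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
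We determine when the greedy algorithm has a bounded approximation ratio for cardinality-constrained maximization, and by how much other algorithms can beat it. Our results hold for all classes of monotone objectives with basic closure properties. For hereditary classes, the weak $\gamma$-$\alpha$-augmentability of Disser and Weckbecker turns out to be necessary as well as sufficient. If the class is also closed under sums, greedy approximability is equivalent to a linear inequality that does not refer to the algorithm. If, in addition, elements may be duplicated and objectives truncated, then no algorithm with subexponentially many value queries beats the greedy algorithm by more than a factor of $\frac{\e}{\e-1}$, and this constant is best possible. On every hereditary class closed under sums, truncation and contraction, the greedy algorithm is exactly optimal, with ratio $\frac{\e^\gamma}{\e^\gamma-1}$, where $\gamma$ is the submodularity ratio of the class. Finally, for explicitly given coverage problems with an arbitrary fixed monotone utility, we determine the exact approximation threshold, assuming $\mathrm{P}\neq\mathrm{NP}$.
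\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\[
\max\{f(X)\mid X\subseteq U,\ |X|\le k\},
\]
where $U$ is a finite set and the \emph{objective} $f\colon 2^U\to\R_{\ge0}$ is monotone with $f(\emptyset)=0$. We denote the optimum value by $\opt$, and write $f(Y\mid X):=f(X\cup Y)-f(X)$ and $f(y\mid X):=f(\{y\}\mid X)$. The \emph{greedy algorithm} starts with $X=\emptyset$ and, in each of $k$ steps, adds an element $y\notin X$ of maximum \emph{gain} $f(y\mid X)$.

We identify a problem with its class $\F$ of objectives. The \emph{greedy ratio} $\rho(\F)$ is the supremum of $\opt/f(X)$ over all $f\in\F$, all $k$, and all outputs $X$ of the greedy algorithm under any tie-breaking (with $\frac00:=1$). The class is \emph{greedily approximable} if $\rho(\F)<\infty$. For comparison, let $\rho^*(\F)$ be the infimum of the ratios that can be guaranteed on $\F$, in expectation, by a randomized algorithm that makes $2^{o(|U|)}$ queries to a value oracle. Such an algorithm may be tailored to $\F$, and $\rho^*(\F)\le\rho(\F)$. We ask for which classes $\rho(\F)$ is finite, and how far it can be from $\rho^*(\F)$.

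So far, these questions have been studied one class at a time. For the class of all submodular objectives, $\rho=\rho^*=\frac{\e}{\e-1}$ \cite{NW78,NWF78}. Das and Kempe extended the upper bound by means of the following parameter.

\begin{defn}[\cite{DK18}]
The \emph{submodularity ratio} $\gamma(f)$ is the largest $\gamma\in[0,1]$ such that $\sum_{y\in Y}f(y\mid X)\ge\gamma f(Y\mid X)$ for all $X,Y\subseteq U$. We let $\gamma(\F):=\inf_{f\in\F}\gamma(f)$.
\end{defn}

For the class of \emph{all} objectives with submodularity ratio at least $\gamma$, we have $\rho=\rho^*=\frac{\e^\gamma}{\e^\gamma-1}$ \cite{DK18,HFWK19}. Other greedily approximable classes are the $\alpha$-augmentable functions \cite{BDGH22} and the weighted rank functions of independence systems of bounded rank quotient \cite{Jen76,KH78}. Disser and Weckbecker found a common generalization of all three. Call a set \emph{greedy} if some run of the greedy algorithm reaches it by steps of positive gain.

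\begin{defn}[\cite{DW}]
Let $\gamma\in(0,1]$ and $\alpha\ge\gamma$. An objective $f$ is \emph{weakly $\gamma$-$\alpha$-augmentable} if every greedy set $X$ and every $Y\nsubseteq X$ satisfy
\[
|Y|\max_{y\in Y}f(y\mid X)\ge\gamma f(X\cup Y)-\alpha f(X).
\]
\end{defn}

They showed that the greedy ratio of this class is $\frac\alpha\gamma\cdot\frac{\e^\alpha}{\e^\alpha-1}$. They also asked for a characterization of all greedily approximable problems, preferably by a property of the objective that does not mention greedy sets.

\paragraph{Our results.}
The greedy algorithm can succeed on an isolated objective by accident, for example because all sets of equal size have equal value. We therefore study classes that are closed under some of the usual ways of building new instances from old ones.

\begin{defn}
Let $f$ and $f'$ be objectives on ground sets $U$ and $U'$, which may overlap.
\begin{itemize}
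\item \emph{Padding} adds a new element $u$ of weight $w\ge0$, which gives $X\mapsto f(X\setminus\{u\})+w\one[u\in X]$.
\item A \emph{sum} is a function $X\mapsto wf(X\cap U)+w'f'(X\cap U')$ on $U\cup U'$, with $w,w'\ge0$.
\item A \emph{truncation} is a function $\min\{f,C\}$ with $C\ge0$.
\item A \emph{duplication} is a function $f\circ\pi\colon X\mapsto f(\pi(X)\setminus\{\bot\})$, for a map $\pi\colon V\to U\cup\{\bot\}$ on a finite set $V$.
\item A \emph{contraction} is a function $f(\,\cdot\mid X)$ on $U\setminus X$.
\end{itemize}
A nonempty class is \emph{hereditary} if it is closed under renaming elements, deleting elements, and padding. It is \emph{closed} if it is also closed under sums, truncation and duplication.
\end{defn}

In applications, padding offers an unrelated investment, a sum lets one solution serve several clients, truncation caps a demand, duplication offers parallel copies of an element, and contraction accounts for elements that are already in place.

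We begin by observing that the condition of Disser and Weckbecker already captures all greedily approximable hereditary classes. Let $\tilde\sigma(\F)\in[1,\infty]$ be the infimum of all $s\ge1$ such that every $f\in\F$ is weakly $\frac1s$-$1$-augmentable.

\begin{thm}\label{thm:her}
Every hereditary class $\F$ satisfies $\tilde\sigma(\F)\le\rho(\F)\le\frac{\e}{\e-1}\tilde\sigma(\F)$. In particular, $\F$ is greedily approximable if and only if there are $\gamma$ and $\alpha$ such that every $f\in\F$ is weakly $\gamma$-$\alpha$-augmentable.
\end{thm}

At this level of generality, no condition that is preserved under limits can replace the reference to greedy sets (Proposition~\ref{prop:limit}). This changes once sums are allowed.

\begin{defn}
The \emph{augmentation ratio} $\sigma(f)\in[1,\infty]$ is the infimum of all $s\ge1$ such that
\[
f(X\cup Y)\le s\Bigl(f(X)+\sum_{y\in Y}f(y\mid X)\Bigr)\qquad\text{for all }X,Y\subseteq U.
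\]
We let $\sigma(\F):=\sup_{f\in\F}\sigma(f)$.
\end{defn}

\begin{thm}\label{thm:sum}
Every hereditary class $\F$ that is closed under sums satisfies $\sigma(\F)\le\rho(\F)\le\frac{\e}{\e-1}\sigma(\F)$.
\end{thm}

Our main result has two parts. The first is that, on closed classes, the augmentation ratio limits \emph{every} algorithm.

\begin{thm}\label{thm:main}
Every closed class $\F$ satisfies
\[
\sigma(\F)\le\rho^*(\F)\le\rho(\F)\le\frac{\e}{\e-1}\,\sigma(\F).
\]
Thus, either $\F$ is greedily approximable, or no algorithm with subexponentially many queries has a bounded ratio on $\F$. The supremum of $\rho(\F)/\rho^*(\F)$ over all greedily approximable closed classes is exactly $\frac{\e}{\e-1}$.
\end{thm}

The second part is that the gap disappears in the presence of contraction.

\begin{thm}\label{thm:exact}
Let $\F$ be a hereditary class that is closed under sums, truncation and contraction, and let $\gamma:=\gamma(\F)$. Then
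\[
\rho^*(\F)=\rho(\F)=\frac{\e^\gamma}{\e^\gamma-1},
\]
where the right-hand side is $\infty$ for $\gamma=0$.
\end{thm}

The optimality of the greedy ratio for submodular objectives \cite{NW78} and for objectives of bounded submodularity ratio \cite{HFWK19} are special cases. These earlier proofs are free to design a hard function. We have to assemble one from whatever the class happens to contain, and a single arbitrary function suffices.

\begin{cor}\label{cor:single}
Let $f$ be any objective, and let $\F$ be the smallest hereditary class that contains $f$ and is closed under sums, truncation and contraction. Then $\rho^*(\F)=\rho(\F)=\frac{\e^{\gamma(f)}}{\e^{\gamma(f)}-1}$.
\end{cor}

Finally, we drop both truncation and the oracle. Fix a nonzero, rational-valued objective $g$ on $[m]:=\{1,\dots,m\}$. An instance of $g$-\textsc{Coverage} consists of a set $V$, a budget $k\le|V|$, and a list of clients $j$, each with a weight $w_j\ge0$ and a map $\pi_j\colon V\to[m]\cup\{\bot\}$. The objective is $\sum_jw_j\,(g\circ\pi_j)$. In words, every client has $m$ needs, every element serves at most one need of each client, and $g$ is the utility of a set of served needs. The case $m=1$ is maximum coverage.

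For a distribution $\mu$ on $2^{[m]}$ with marginals $x_i:=\Pr_{T\sim\mu}[i\in T]$, let $R_\mu$ contain each $i$ independently with probability $1-\e^{-x_i}$. We define a Poisson version of the correlation gap \cite{ADSY10} by
\[
\kappa(g):=\sup_\mu\frac{\E_{T\sim\mu}\,g(T)}{\E\,g(R_\mu)}\in[1,\infty].
\]

\begin{thm}\label{thm:np}
For every $g$ and every constant $c>\kappa(g)$, there is a polynomial-time $c$-approximation for $g$-\textsc{Coverage}. For every constant $1\le c<\kappa(g)$, it is NP-hard to obtain a $c$-approximation.
\end{thm}

With contraction, the greedy algorithm is again nearly optimal.

\begin{cor}\label{cor:np}
Suppose that every client may use any contraction of $g$ as its utility. Then every constant ratio below $\frac1{\gamma(g)}$ is NP-hard to achieve, while the greedy ratio is at most $\frac1{\gamma(g)}+\frac1{\e-1}$.
\end{cor}

\paragraph{Related Work.}
The classical converse results on the greedy algorithm concern linear objectives over an independence system. The algorithm is optimal for all weights precisely on matroids \cite{Edm71}, and its worst ratio over all weights is the inverse of the rank quotient \cite{Jen76,KH78}. Corollary~\ref{cor:single} gives the submodularity ratio an analogous meaning. The tight examples in \cite{BDGH22,BBKT17,DW} are particular functions. They show that an analysis cannot be improved for a whole class, but they do not apply to its subclasses in general, nor to other algorithms.

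Hiding an optimum solution behind a function that looks symmetric goes back to Nemhauser and Wolsey \cite{NW78}. Vondr\'ak \cite{Von13} developed this into the symmetry gap method for submodular functions, and Harshaw et al.\ \cite{HFWK19} proved the oracle lower bound for the submodularity ratio. We use the same indistinguishability argument. What is new is that exact symmetry can be reached without leaving the class. Nested sums and concave transformations of modular functions were studied by Bilmes and Bai \cite{BB17}.

Submodular functions of bounded curvature are closed under sums and contraction, but not under truncation. The greedy algorithm is not optimal for them \cite{CC84,SVW17}, so truncation cannot be omitted from Theorem~\ref{thm:exact}. The cardinality constraint matters as well, since under a matroid constraint a positive submodularity ratio does not bound the greedy ratio \cite{WF26}.

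Theorem~\ref{thm:np} extends Feige's threshold for maximum coverage \cite{Fei98}. Exact thresholds given by Poisson ratios are known when the utility is a concave function of the number of times a client is covered \cite{BFF21,BFGG20,DMMS20}. All of these objectives are submodular. Our algorithm and reduction follow their outline. To do without concavity, we replace the vertices of a label cover instance by tuples, an idea borrowed from fortification \cite{BSVV15,Mos14}. Ghoshal and Lee \cite{GL22} relate the approximability of cardinality-constrained constraint satisfaction problems, where duplication is not available, to that of densest subhypergraph problems.

\section{Necessity of Augmentability}\label{sec:nec}

In this section, we prove Theorems~\ref{thm:her} and~\ref{thm:sum}. All our upper bounds on $\rho$ come from the following known estimate.

\begin{lem}[\cite{DK18,DW}]\label{lem:upper}
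Let $0<\gamma\le\alpha\le1$. The greedy ratio on weakly $\gamma$-$\alpha$-augmentable objectives is at most $\frac\alpha\gamma\cdot\frac{\e^\alpha}{\e^\alpha-1}$.
\end{lem}

\begin{proof}
Let $X_i$ be the solution after $i$ steps, and let $r_i:=\frac\gamma\alpha\opt-f(X_i)$. As long as $r_i>0$, the definition, applied to an optimum solution $Y$, shows that the next gain is at least $\frac\alpha kr_i>0$. Hence $r_k\le(1-\frac\alpha k)^kr_0\le\e^{-\alpha}\frac\gamma\alpha\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:her}]
The upper bound is Lemma~\ref{lem:upper} with $\alpha=1$. For the lower bound, let $f\in\F$, let $X$ be a greedy set that is built in the order $x_1,\dots,x_\ell$ with gains $\delta_1,\dots,\delta_\ell$, and let $Y\nsubseteq X$. We may assume that $X\cap Y=\emptyset$. Set $\delta_{\ell+1}:=\max_{y\in Y}f(y\mid X)$, and choose $i\in[\ell+1]$ such that $\delta_i$ is minimum.

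Delete all elements outside $X\cup Y$, and pad with $k:=\ell+|Y|$ elements of weight $\delta_i$. On the resulting objective, the greedy algorithm can pick $x_1,\dots,x_{i-1}$ and then only new elements. After $k$ steps, its value is
\[
\sum_{j<i}\delta_j+(\ell-i+1)\delta_i+|Y|\delta_i\le f(X)+|Y|\delta_{\ell+1},
\]
while $\opt\ge f(X\cup Y)$. This proves $\tilde\sigma(\F)\le\rho(\F)$. The last statement follows because weak $\gamma$-$\alpha$-augmentability implies weak $\frac{\gamma}{\max\{1,\alpha\}}$-$1$-augmentability.
\end{proof}

Greedy approximability of a hereditary class can depend on arbitrarily small differences in value.

\begin{prop}\label{prop:limit}
There is a hereditary class $\F$ with $\rho(\F)=1$ whose pointwise limits form a class that is not greedily approximable.
\end{prop}

\begin{proof}
For a finite set $Y$ and $x\notin Y$, let $f_t(Z):=\max\{t\one[x\in Z],|Z\cap Y|\}$. Let $\F$ be the hereditary class generated by all these functions with $0\le t<1$. A member of $\F$ is modular unless it retains $x$ and an element of $Y$. In that case, the greedy algorithm does not pick $x$ before the first element of $Y$, and $x$ is not needed in an optimum solution. The algorithm thus behaves as on the modular function in which $x$ has weight $0$, and is optimal. For the limit $f_1$, the set $\{x\}$ is greedy, and all gains at $\{x\}$ vanish. The limits form a hereditary class, so by Theorem~\ref{thm:her} their greedy ratio is at least $|Y|$ for every $Y$.
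\end{proof}

With sums, the greedy algorithm can be steered to any set at negligible cost, because many copies of an objective can share that set.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The upper bound follows from $\tilde\sigma(\F)\le\sigma(\F)$. For the lower bound, let $f\in\F$, and let $X$ and $Y\ne\emptyset$ be disjoint with $M:=f(X\cup Y)>0$. Set $D:=\sum_{y\in Y}f(y\mid X)$. We restrict $f$ to $X\cup Y$ and average it over all permutations of $Y$. This preserves $f(X)$ and $M$, and afterwards $f(y\mid X)=D/|Y|\le M$ for all $y\in Y$.

Take copies $f_1,\dots,f_N$ of this function on ground sets $X\cup Y_j$, where the $Y_j$ are pairwise disjoint, and a set $W$ of $N|Y|$ new elements. The objective
\[
F(Z):=\sum_{j=1}^Nf_j\bigl(Z\cap(X\cup Y_j)\bigr)+M|Z\cap X|+\frac D{|Y|}|Z\cap W|
\]
belongs to $\F$. Elements of $X$ always have gain at least $M$, and all other elements have gain at most $M$. The greedy algorithm can therefore pick all of $X$ first, and then all of $W$. For $k=|X|+N|Y|$, we obtain
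\[
\rho(\F)\ge\frac{NM+M|X|}{N(f(X)+D)+M|X|}\xrightarrow{\ N\to\infty\ }\frac{f(X\cup Y)}{f(X)+D}.\qedhere
\]
\end{proof}

The parameters of a class can be read off from any family that generates it.

\begin{lem}\label{lem:inv}
Let $0<\gamma\le\alpha\le1$. The objectives that satisfy
\begin{equation}\label{eq:lin}
\sum_{y\in Y}f(y\mid X)\ge\gamma f(X\cup Y)-\alpha f(X)\qquad\text{for all }X,Y
\end{equation}
form a closed class. For $\alpha=\gamma$, this class is also closed under contraction.
\end{lem}

\begin{proof}
The inequality is linear in $f$ and holds for modular functions, which settles sums and padding. For $f\circ\pi$, it follows from the inequality for $f$ and the images of $X$ and $Y$. This includes renaming and deletion.

Let $f':=\min\{f,C\}$. If $f(X)\ge C$, the right-hand side of \eqref{eq:lin} for $f'$ is at most $0$. If $f(X)<C\le f(X\cup\{y\})$ for some $y\in Y$, the left-hand side is at least $C-f(X)\ge\gamma C-\alpha f(X)$. Otherwise, truncation preserves the left-hand side and does not increase the right-hand side. Finally, for $\alpha=\gamma$, the right-hand side is $\gamma f(Y\mid X)$, so the inequality passes to contractions.
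\end{proof}

\begin{rem}
For weighted $\alpha$-dimensional matching, we have $\sigma\le\alpha$. Indeed, let $I$ and $J$ be optimum matchings in $X$ and $X\cup Y$. The gain of $y\in J$ at $X$ is at least its weight minus the weight of the edges of $I$ that it meets, and each edge of $I$ meets at most $\alpha$ edges of $J$. In contrast, the function $X\mapsto|X|\cdot\one[u\in X]$, for fixed $u\in U$, is $1$-augmentable in the sense of \cite{BDGH22} but has $\sigma\ge|U|$. Hence, sums of $1$-augmentable functions are not greedily approximable.
\end{rem}

\section{Optimality of the Greedy Algorithm}\label{sec:opt}

We now turn to Theorems~\ref{thm:main} and~\ref{thm:exact}. We will plant a pair $(X,Y)$ that determines $\sigma(f)$ in a large ground set, and add small correction terms that make the planted elements look like all others. Truncation only provides concave corrections, so we need the function that is to be corrected to be convex to second order.

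\begin{defn}
A pair $(X,Y)$ of disjoint sets is \emph{convex} for $f$ if
\[
\sum_{y\in Y}\ \sum_{y'\in Y\setminus\{y\}}\bigl(f(y'\mid X\cup\{y\})-f(y'\mid X)\bigr)\ge0.
\]
\end{defn}

Extremal pairs have this property automatically.

\begin{lem}\label{lem:convex}
If $\sigma(f)>1$, then there is a convex pair $(X,Y)$ with $f(X)<f(X\cup Y)$ and
\[
f(X)+\sum_{y\in Y}f(y\mid X)=\frac{f(X\cup Y)}{\sigma(f)}.
\]
\end{lem}

\begin{proof}
Choose disjoint sets $X,Y$ with $f(X\cup Y)>0$ that minimize $(f(X)+\sum_{y\in Y}f(y\mid X))/f(X\cup Y)$. The minimum is $1/\sigma(f)<1$. Moving an element $y$ from $Y$ to $X$ preserves the denominator and changes the numerator by $\sum_{y'\in Y\setminus\{y\}}(f(y'\mid X\cup\{y\})-f(y'\mid X))$. By minimality, each of these changes is nonnegative.
\end{proof}

\subsection{Hiding a Convex Pair}

Throughout this subsection, $\F$ is hereditary and closed under sums and truncation. In particular, it contains all modular objectives. For sets $O,Z\subseteq V$, we write
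\[
z:=|Z\cap O|,\qquad a:=|Z\setminus O|,\qquad s:=|Z|=a+z,
\]
and $\Delta c(z):=c(z+1)-c(z)$. We need two building blocks.

\begin{lem}\label{lem:blocks}
\textup{(i)} Let $c$ be nondecreasing and concave on $\{0,\dots,r\}$ with $c(0)=0$, and set $c(z):=c(r)$ for $z>r$. Then $Z\mapsto c(z)$ belongs to $\F$.

\textup{(ii)} If $H\in\F$ is an objective on $V$ with $H\le M$, and $p\in(0,1)$, then $Z\mapsto M-p^a(M-H(Z))$ belongs to $\F$.
\end{lem}

\begin{proof}
For (i), we have $c(z)=\sum_{i=1}^r(\Delta c(i-1)-\Delta c(i))\min\{z,i\}$, with nonnegative coefficients. The function in (ii) is the expectation of $\min\{M,H(Z)+M|Z\cap W|\}$, where $W$ contains each element of $V\setminus O$ independently with probability $1-p$.
\end{proof}

Fix $f\in\F$ and a convex pair $(X,Y)$ with $f(X)<f(X\cup Y)=1$. If $X\neq\emptyset$, we also assume that $\F$ is closed under duplication. Let
\[
b:=f(X),\qquad D:=\sum_{y\in Y}f(y\mid X),\qquad v:=1-(1-b)\,\e^{-D/(1-b)}.
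\]

\begin{lem}\label{lem:hide}
For every $\eps>0$, there are $\delta\in(0,1)$ and $K\ge1$ with the following property. For every sufficiently large $k$, there is a nondecreasing function $\Phi\colon\N_0\to[0,1]$ with $\Phi(k)\le v+\eps$ such that, for all finite sets $O\subseteq V$ with $|O|=k$, some $F_O\in\F$ on $V$ satisfies $F_O\le1$, $F_O(O)\ge1-\eps$, and
\[
F_O(Z)=\Phi(|Z|)\qquad\text{whenever }|Z\cap O|\le\delta k\text{ or }|Z|\ge Kk.
\]
\end{lem}

\begin{proof}
Let $\ell:=|X|$ and $m:=|Y|$. We first choose a small $\eta>0$, then a small $\delta$, and finally a large $k$. Constants in $O(\cdot)$ depend only on $f$ and $\eta$. Set
\[
w:=\frac\eta{\ell+1},\quad L:=1+\eta-b,\quad M:=1+\eta+\ell w,\quad\beta:=\frac{D+\eta}L,\quad q:=1-\frac\beta k,\quad r:=\lfloor\delta k\rfloor.
\]
Note that $q^z=1-O(\delta)$ for $z\le r$.

\emph{Step 1: planting the pair.}
We define a random map $\pi\colon V\to X\cup Y\cup\{\bot\}$. Choose a uniformly random injection $\iota\colon Y\to O$, and let $\pi(\iota(y)):=y$. Every other element is mapped, independently, to $\bot$ with probability $\frac12$, and to a uniformly random element of $X$ otherwise. If $X=\emptyset$, all other elements are mapped to $\bot$, which needs no duplication. The function $H_0:=\E[f\circ\pi]$ belongs to $\F$.

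The functions $A\mapsto\one[A\cap T=\emptyset]$, for $T\subseteq X$, form a basis of the space of real functions on $2^X$. For $A\subseteq X$ and $B\subseteq Y$, we can thus write
\[
f(A\cup B)=\sum_{T\subseteq X}c_T(B)\one[A\cap T=\emptyset],
\]
and $A=X$ shows that $c_\emptyset(B)=f(X\cup B)$. Now let $B:=\pi(Z)\cap Y$, whose distribution depends only on $z$ and $k$. Given $\iota$, the set $\pi(Z)$ misses a fixed set $T\subseteq X$ of size $j\ge1$ with probability $p_j^{s-|B|}$, where $p_j:=1-\frac j{2\ell}\in[\frac12,1)$. Therefore,
\begin{equation}\label{eq:H0}
H_0(Z)=G(z)+\sum_{j=1}^\ell p_j^sh_j(z),
\end{equation}
where
\[
G(z):=\E f(X\cup B),\qquad h_j(z):=\E\Bigl[p_j^{-|B|}\sum_{|T|=j}c_T(B)\Bigr].
\]
The numbers $h_j(0)$ do not depend on $k$. Since $\Pr[B\ne\emptyset]\le mz/k$, we have $h_j(z)=h_j(0)+O(\delta)$ for $z\le r$.

A fixed subset of $Y$ of size $i$ lies in $B$ with probability $(z)_i/(k)_i$, where $(z)_i$ is the falling factorial. Hence $G(z)=\sum_{i=0}^m\nu_i(z)_i/(k)_i$, where $\nu_i$ is the sum of the coefficients of degree $i$ in the multilinear polynomial that represents $B\mapsto f(X\cup B)$. We have $\nu_0=b$ and $\nu_1=D$, and convexity of the pair says that $\nu_2\ge0$. Using $\Delta(z)_i=i(z)_{i-1}$, we get, for $z\le r$,
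\begin{equation}\label{eq:G}
\Delta G(z)=\frac{D+O(\delta)}k,\qquad\Delta^2G(z)\ge-\frac{O(\delta)}{k^2}.
\end{equation}

\emph{Step 2: the corrections.}
For $z\in\{0,\dots,r\}$ and $j\in[\ell]$, define
\[
c(z):=b+L(1-q^z)-G(z),\qquad u_j(z):=p_j^z\Bigl(q^z+\frac{h_j(z)-q^zh_j(0)}w\Bigr),
\]
and keep these functions constant beyond $r$. We have $c(0)=0$ and $c(r)=O(\delta)$. By \eqref{eq:G}, the differences within $\{0,\dots,r\}$ satisfy
\[
\Delta c(z)=\frac{\eta+O(\delta)}k,\qquad\Delta^2c(z)\le\frac{-L\beta^2+O(\delta)}{k^2}.
\]
For small $\delta$, the function $c$ is thus nondecreasing, concave, and at most $\eta$. Similarly, $u_j(0)=1$ and $u_j(z)=p_j^z(1+O(\delta))$. Within the same range, this gives
\[
\Delta u_j(z)=p_j^z\bigl(p_j-1+O(\delta)\bigr),\qquad\Delta^2u_j(z)=p_j^z\bigl((1-p_j)^2+O(\delta)\bigr).
\]
For small $\delta$, the function $1-u_j$ is thus nondecreasing, concave, and at most $1$. By Lemma~\ref{lem:blocks}, the functions $c(z)$ and $1-p_j^au_j(z)$ belong to $\F$, and so does
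\[
H(Z):=H_0(Z)+c(z)+w\sum_{j=1}^\ell\bigl(1-p_j^au_j(z)\bigr).
\]
Since $H\le1+\eta+\ell w=M$, another application of Lemma~\ref{lem:blocks} shows that $\F$ contains
\[
F_O(Z):=\min\bigl\{1,\ M-q^a(M-H(Z))\bigr\}.
\]

\emph{Step 3: symmetry.}
Let $z\le r$. Inserting \eqref{eq:H0} and the definitions of $c$ and $u_j$, and using $M=b+L+\ell w$, we obtain
\[
M-H(Z)=Lq^z+\sum_{j=1}^\ell\bigl(wp_j^au_j(z)-p_j^sh_j(z)\bigr)=q^z\Psi(s),
\]
where $\Psi(s):=L+\sum_{j=1}^\ell p_j^s(w-h_j(0))$. Hence
\[
F_O(Z)=\Phi(s):=\min\{1,M-q^s\Psi(s)\}.
\]
The function $\Phi$ depends on neither $O$ nor $V$. Considering sets with $z=0$ in a large ground set shows that it is nonnegative and nondecreasing.

Choose $K\geq1$ with $M\e^{-\beta(K-1)}\le\eta$. If $s\ge Kk$, then $a\ge(K-1)k$, so $q^aM\le\eta$ and $F_O(Z)=1$, whatever the value of $z$. The case $z=0$ shows that $\Phi(s)=1$ as well.

\emph{Step 4: the values.}
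We have $F_O(O)\ge H_0(O)\ge\Pr[X\subseteq\pi(O)]$, which tends to $1$ as $k\to\infty$. Moreover, $\Phi(k)\le M-q^k\Psi(k)$, and the right-hand side tends to $M-L\e^{-\beta}$. This limit tends to $v$ as $\eta\to0$, so $\Phi(k)\le v+\eps$ for small $\eta$ and large $k$.
\end{proof}

The indistinguishability argument of \cite{NW78} now applies.

\begin{prop}\label{prop:hard}
It holds that $\rho^*(\F)\ge1/v$.
\end{prop}

\begin{proof}
Fix $\eps>0$, take $\delta$ and $K$ from Lemma~\ref{lem:hide}, and let $C:=\e K/\delta$. Let $V$ have size $n:=\lceil2Ck\rceil$, and let $O$ be a uniformly random subset of size $k$. For a fixed set $Z$ with $|Z|\le Kk$, and $t:=\lfloor\delta k\rfloor+1$, we have
\[
\Pr[|Z\cap O|\ge t]\le\binom{|Z|}t\Bigl(\frac kn\Bigr)^t\le\Bigl(\frac{Ck}n\Bigr)^t\le2^{-\delta k}.
\]
Thus, every fixed $Z\subseteq V$ satisfies $F_O(Z)=\Phi(|Z|)$ with probability at least $1-2^{-\delta k}$.

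Consider an algorithm that makes at most $Q=2^{o(n)}$ queries. Fix its random bits, and answer every query $Z$ by $\Phi(|Z|)$. This determines its queries and its output independently of $O$. With probability at least $1-(Q+1)2^{-\delta k}$, the function $F_O$ agrees with $\Phi$ on all these sets. In that case, the algorithm behaves identically on $F_O$ and obtains at most $\Phi(k)$. Averaging over the random bits, we find a set $O$ for which the expected value is at most $v+\eps+o(1)$ as $k\to\infty$, while $\opt\ge1-\eps$. The claim follows as $\eps\to0$.
\end{proof}

We can now derive the inequalities of Theorem~\ref{thm:main}. Its last statement follows from them together with Propositions~\ref{prop:slow} and~\ref{prop:fast} below.

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sum}, it suffices to show $\rho^*(\F)\ge\sigma(f)$ for every $f\in\F$ with $\sigma(f)>1$. Take the pair from Lemma~\ref{lem:convex}, and scale $f$ such that $f(X\cup Y)=1$. Since $\e^{-x}\ge1-x$, we have $v\le b+D=1/\sigma(f)$, and Proposition~\ref{prop:hard} applies.
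\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:single}]
The upper bound is Lemma~\ref{lem:upper} with $\alpha=\gamma$. For $\gamma=1$, the lower bound is Proposition~\ref{prop:hard} for a single element of weight $1$, where $b=0$ and $D=1$.

Let $\gamma<\gamma'<1$. Some member of $\F$ has submodularity ratio below $\gamma'$. Contracting the first set of a pair that witnesses this yields $f\in\F$ with $\sigma(f)>1/\gamma'$. After scaling, Lemma~\ref{lem:convex} gives a convex pair $(X,Y)$ with $f(X\cup Y)=1$ and $b+D<\gamma'$. The pair $(\emptyset,Y)$ is then convex for $f(\,\cdot\mid X)/(1-b)\in\F$, and its gains sum to
\[
\frac D{1-b}\le b+D<\gamma',
\]
where the first inequality uses $b+D\le1$. Proposition~\ref{prop:hard} yields $\rho^*(\F)\ge1/(1-\e^{-\gamma'})$, without the use of duplication. Letting $\gamma'\to\gamma$ proves the theorem. The class in the corollary has $\gamma(\F)=\gamma(f)$ by Lemma~\ref{lem:inv}.
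\end{proof}

\subsection{An Extremal Class}

We construct a closed class on which the greedy algorithm loses a factor of almost $\frac\e{\e-1}$ against a better algorithm. The better algorithm is greedy as well, but it evaluates each set after dropping a small random part of it.

Fix a small $\eps>0$ with $1/\eps\in\N$, and let $N:=2/\eps$ and $R:=1/\eps^2$. Choose an integer $m\ge1/\eps$ so large that $\lceil\eps m\rceil$ independent trials of success probability $\eps^R$ have at least two successes with probability at least $1-\eps$. On the union of two disjoint sets $A$ and $B$ of size $m$, define
\[
g(T):=i+\one[i<m,\ j\ge1]+N\max\{j-1,0\},\qquad\text{where }i:=|T\cap A|,\ j:=|T\cap B|.
\]
All gains of $g$ lie in $[0,N]$, and if $i\le m-2$, every element outside $T$ has gain at least $1$. Let $\G$ consist of all functions that are built from duplications of $g$ by sums and truncations. Duplication commutes with the other two operations, and restricting $g$ to one element provides padding. Thus, $\G$ is closed.

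\begin{prop}\label{prop:slow}
It holds that $\rho(\G)\ge(1-\eps)N\frac\e{\e-1}$.
\end{prop}

\begin{proof}
Take disjoint copies $A_1,\dots,A_r$ of $A$ and $B_1,\dots,B_r$ of $B$, and let $A_{r+1}:=\emptyset$. Let $g_{u,u'}$ be the copy of $g$ on $A_u\cup B_{u'}$, with $A$ deleted if $u=r+1$. Set $w_u:=\frac1r(1-\frac1r)^{u-1}$ for $u\le r$ and $w_{r+1}:=(1-\frac1r)^r$. Consider the objective $\sum_{u=1}^{r+1}\sum_{u'=1}^rw_ug_{u,u'}$ with $k=rm$.

Suppose that the current solution consists of $A_1,\dots,A_{u-1}$ and a proper subset of $A_u$. The remaining elements of $A_u$ have gain $rw_u=(1-\frac1r)^{u-1}$, and those of later copies of $A$ have less. Every element of a copy of $B$ has gain $w_u+\dots+w_{r+1}=(1-\frac1r)^{u-1}$. The greedy algorithm can therefore pick $A_1,\dots,A_r$, for a value of $rm(1-(1-\frac1r)^r)$. The set $B_1\cup\dots\cup B_r$ has value at least $rN(m-1)\geq(1-\eps)rmN$. The claim follows as $r\to\infty$.
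\end{proof}

For a set $X$, let $X'$ contain each element of $X$ independently with probability $1-\eps$, and let $\bar f(X):=\E f(X')$. The following property of $\G$ takes the place of augmentability.

\begin{lem}\label{lem:cert}
For every $f\in\G$ and all sets $S\subseteq X$ and $Y$, there are numbers $d_y\ge0$, for $y\in Y\setminus X$, such that
\begin{gather}
\E\min\{f(y\mid X'),d_y\}\ge(1-\eps)d_y\qquad\text{for all }y\in Y\setminus X,\label{eq:c1}\\
\sum_{y\in Y\setminus X}d_y+\bar f(S)+\eps^2\sum_{x\in X\setminus S}\bar f(x\mid S)+\eps f(X)\ge(1-\eps)^3\frac{f(Y)}N.\label{eq:c2}
\end{gather}
\end{lem}

\begin{proof}
We use induction over the construction of $f$, with all functions extended to a common ground set. First, let $f=g\circ\pi$. Call an element of $A$ \emph{rare} if it has fewer than $R$ preimages in $X$.

Suppose that at least $\eps m$ elements are rare. They are missing from $\pi(X')$ independently, each with probability at least $\eps^R$. With probability at least $1-\eps$, two of them are missing. Hence \eqref{eq:c1} holds if we set $d_y:=1$ for $\pi(y)\notin\pi(X)\cup\{\bot\}$, and $d_y:=0$ otherwise. Since all gains are at most $N$, we have $f(Y)\le f(X)+N\sum_yd_y$, which implies \eqref{eq:c2}.

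Suppose that fewer than $\eps m$ elements are rare, and set $d:=0$. As $f(Y)\le(N+1)m\le Nm/(1-\eps)$, it suffices to bound the left-hand side of \eqref{eq:c2} from below by $(1-\eps)^2m$. We have $\bar f(S)\ge(1-\eps)|\pi(S)\cap A|$, which is enough if $|\pi(S)\cap A|\ge m-1$. Otherwise, every element of $A\setminus\pi(S)$ that is not rare has at least $R=\eps^{-2}$ preimages $x\in X\setminus S$, each with $\bar f(x\mid S)\ge1-\eps$. So every element of $A$ that is not rare contributes at least $1-\eps$, as required.

For a sum, we take the corresponding sum of the numbers $d_y$. This works because \eqref{eq:c2} is linear and the minimum in \eqref{eq:c1} is superadditive and positively homogeneous.

Finally, consider $\min\{f,C\}$, where the statement holds for $f$ with numbers $d_y$. If $f(X)\ge C/2$, we use $d':=0$. The last term on the left of \eqref{eq:c2} is then at least $\eps C/2=C/N$, which suffices. If $f(X)<C/2$, we use $d'_y:=\min\{d_y,C/2\}$. The truncated gain of $y$ at $X'$ is at least $\min\{f(y\mid X'),C/2\}$. Since $\min\{u,d'_y\}\ge\frac{d'_y}{d_y}\min\{u,d_y\}$ for $u\ge0$ and $d_y>0$, inequality \eqref{eq:c1} is preserved. The values of subsets of $X$ do not change. Hence, either the left-hand side of \eqref{eq:c2} is unchanged, or some $d'_y$ equals $C/2\ge C/N$. In both cases, \eqref{eq:c2} holds.
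\end{proof}

\begin{prop}\label{prop:fast}
It holds that $\rho^*(\G)\le(1+O(\eps))N$, with an absolute constant in $O(\cdot)$.
\end{prop}

\begin{proof}
Given $f\in\G$, we run the greedy algorithm on $\bar f$, and estimate the values of $\bar f$ by sampling. All sampled values lie in $[0,\opt]$. By Hoeffding's inequality, polynomially many queries ensure that, with probability at least $1-\eps$, the $\bar f$-gain in every step is within $\xi:=\frac{\eps\opt}{Nk}$ of the maximum. Assume that this is the case.

Let $X_0,\dots,X_k$ be the solutions, let $\delta_t:=\bar f(X_{t+1})-\bar f(X_t)$, and let $v:=f(X_k)\ge\bar f(X_k)$. Among the first $\lceil\eps k\rceil$ steps, there is a step $\tau<\eps k$ with $\delta_\tau\le\frac v{\eps k}$. Thus, $\bar f(x\mid X_\tau)\le\frac v{\eps k}+\xi$ for all $x$. For $\tau\le t<k$, we apply Lemma~\ref{lem:cert} to $S=X_\tau$, $X=X_t$, and an optimum solution $Y$. By \eqref{eq:c2},
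\[
\sum_yd_y\ge W:=\max\Bigl\{0,\ (1-\eps)^3\frac\opt N-\bar f(X_\tau)-2\eps v-k\xi\Bigr\}.
\]
By \eqref{eq:c1}, we have $\bar f(y\mid X_t)=(1-\eps)\E f(y\mid X_t')\ge(1-\eps)^2d_y$, and hence $k(\delta_t+\xi)\ge(1-\eps)^2W$. Summing over these at least $(1-\eps)k$ steps yields
\[
v+k\xi\ge\bar f(X_\tau)+(1-\eps)^3W\ge(1-\eps)^3\bigl(\bar f(X_\tau)+W\bigr)\ge(1-\eps)^6\frac\opt N-2\eps v-k\xi.
\]
We conclude that $(1+2\eps)v\ge((1-\eps)^6-2\eps)\opt/N$.
\end{proof}

The class $\G$ is greedily approximable because $\rho(\G)\le\frac\e{\e-1}\rho^*(\G)$. Moreover, $\rho(\G)/\rho^*(\G)\to\frac\e{\e-1}$ as $\eps\to0$. This completes the proof of Theorem~\ref{thm:main}.

\section{Explicitly Given Objectives}\label{sec:np}

In this section, we prove Theorem~\ref{thm:np}. We scale $g$ such that $g([m])=1$, and start with the upper bound.

\begin{prop}
For every $c>\kappa(g)$, there is a deterministic polynomial-time $c$-approximation for $g$-\textsc{Coverage}.
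\end{prop}

\begin{proof}
We solve the following linear relaxation. Its variables are $z\in\R_{\ge0}^V$ with $\sum_uz_u=k$, and a distribution $\mu_j$ on $2^{[m]}$ for every client $j$. We maximize $\sum_jw_j\E_{T\sim\mu_j}g(T)$ subject to
\[
\Pr_{T\sim\mu_j}[i\in T]\le\sum_{u\in\pi_j^{-1}(i)}z_u\qquad\text{for all }i,j.
\]
Then we draw $k$ elements independently from the distribution $z/k$.

Fix a client $j$, and let $x_1,\dots,x_m\in[0,1]$ be the marginals of $\mu_j$. By monotonicity, we may assume that each draw serves need $i$ with probability exactly $x_i/k$. With $x:=\sum_ix_i$ and $n:=\sum_in_i$, the probability that each need $i$ is served exactly $n_i$ times is
\[
\frac{(k)_n}{k^n}\Bigl(1-\frac xk\Bigr)^{k-n}\prod_i\frac{x_i^{n_i}}{n_i!}.
\]
Let $\eps>0$ and $L:=\lceil2m/\eps\rceil$. If all $n_i\le L$ and $k$ exceeds a constant $k_0(m,\eps)$, this is at least $1-\eps$ times the corresponding probability for independent Poisson variables with means $x_i$. Conditioned on being positive, such a variable has mean at most $2$, so it exceeds $L$ with probability at most $\eps/m$. Hence, every $T\subseteq[m]$ is the set of served needs with probability at least $(1-\eps)^2\Pr[R_{\mu_j}=T]$.

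The expected value of the solution is therefore at least $(1-\eps)^2\opt/\kappa(g)$. Conditional expectations can be computed by inclusion--exclusion over $[m]$, which derandomizes the algorithm. For $k\le k_0$, we enumerate all solutions.
\end{proof}

For the lower bound, we reduce from label cover. An instance consists of a biregular bipartite graph with sides $A$ and $B$, where $|A|\geq 2$, alphabets $\Sigma_A$ and $\Sigma_B$, and a map $p_{ab}\colon\Sigma_A\to\Sigma_B$ for every edge $ab$. A labeling of the vertices satisfies $ab$ if $p_{ab}$ sends the label of $a$ to the label of $b$. By the PCP theorem and parallel repetition \cite{ALMSS98,Raz98}, for every $s>0$ there are fixed alphabets for which it is NP-hard to distinguish instances in which all edges can be satisfied from instances in which no labeling satisfies more than an $s$-fraction of the edges.

\begin{prop}\label{prop:nphard}
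For every constant $1\le c<\kappa(g)$, it is NP-hard to obtain a $c$-approximation for $g$-\textsc{Coverage}.
\end{prop}

\begin{proof}
Choose a rational distribution $\mu$ with $\E_\mu g>c\,\E g(R_\mu)$, and let $x_1,\dots,x_m$ be its marginals. Let $G(y)$ be the expected value of $g$ on a set that contains each $i$ independently with probability $y_i$. The function $G$ is multilinear, and it is nondecreasing and $1$-Lipschitz in each coordinate. We use integer constants $h,t,\theta\ge2$ that will be fixed at the end.

The ground set is $V:=A^t\times\Sigma_A^t$, and $k:=|A|^t$. A \emph{probe} of $b\in B$ is a random pair $(\va,j)$, where $j$ is uniform in $[t]$, the entry $a_j$ is a uniformly random neighbor of $b$, and the other entries of $\va\in A^t$ are independent and uniform. For uniformly random $b$, the tuple $\va$ is uniform in $A^t$. The \emph{projection} of an element $(\va,\vl)\in V$ under this probe is $p_{a_jb}(\lambda_j)$.

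The clients are the outcomes of the following experiment, weighted by their probabilities.
\begin{enumerate}
\item Choose $b\in B$ uniformly, and independent probes $(\va^{i,\ell},j^{i,\ell})$ of $b$ for all $i\in[m]$ and $\ell\in[h]$.
\item For every $\beta\in\Sigma_B$, independently choose $T_\beta\sim\mu$ and a uniformly random $\ell_\beta\in[h]$.
\end{enumerate}
If two of the $mh$ tuples coincide, the client maps all elements to $\bot$. Otherwise, it maps an element $(\va^{i,\ell},\vl)$ with projection $\beta$ to $i$ if $i\in T_\beta$ and $\ell=\ell_\beta$, and it maps all other elements to $\bot$. The number of clients is polynomial.

\emph{Completeness.} Given a labeling that satisfies all edges, select every tuple together with its labels. For each client, all projections of selected elements equal the label $\beta$ of $b$. If the tuples are distinct, the set of served needs is thus $T_\beta$. Two probes have the same tuple with probability at most $|A|^{1-t}$, so
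\begin{equation}\label{eq:yes}
\opt\ge\E_\mu g-(mh)^22^{1-t}.
\end{equation}

\emph{Soundness.} Suppose that no labeling satisfies more than an $s$-fraction of the edges. Let $Z\subseteq V$ with $|Z|\le k$, and let $Z(\va)$ be the list of elements of $Z$ with first component $\va$. For uniform $\va$, we have $\E|Z(\va)|\le1$. The probability that one of the $mh$ lists of a client is longer than $\theta$ is thus at most $mh/\theta$.

Next, consider two independent probes of a uniformly random $b$. We claim that, with probability at most $\theta^2s$, both lists have length at most $\theta$ and their sets of projections intersect. To see this, construct a random labeling. Each $a\in A$ chooses a uniform $j$, a uniform tuple $\va$ with $a_j=a$, and a uniform element $(\va,\vl)\in Z(\va)$, and takes the label $\lambda_j$. Each $b\in B$ chooses a probe and takes the projection of a uniform element of its list. Empty lists give arbitrary labels. On a random edge, the two choices are distributed as two independent probes. Given the event in question, the edge is satisfied with probability at least $\theta^{-2}$, which proves the claim.

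Fix $b$ and probes whose tuples are distinct and whose sets of projections are pairwise disjoint. Different needs then depend on different values of $\beta$, so they are served independently. Need $i$ remains unserved with probability at least $\prod_\ell\varphi_i(\va^{i,\ell})$, where
\[
\varphi_i(\va):=\Bigl(1-\frac{x_i}h\Bigr)^{|Z(\va)|}.
\]
Let $\psi_i(b)$ be the expectation of $\varphi_i$ over a probe of $b$. Since the probes are independent given $b$, and $G$ is monotone and multilinear, the value of $Z$ is at most
\begin{equation}\label{eq:mid}
\E_b\,G\bigl((1-\psi_i(b)^h)_{i\in[m]}\bigr)+\frac{mh}\theta+(mh)^2\theta^2s.
\end{equation}

It remains to show that $Z$ cannot favor some vertices $b$ over others. For uniform $\va$, let $\chi_j(a):=\E[\varphi_i(\va)\mid a_j=a]$. The functions $\chi_j(a_j)-\E\varphi_i$ are the orthogonal projections of $\varphi_i-\E\varphi_i$ onto $t$ mutually orthogonal subspaces. Thus, $\sum_j\Var\chi_j\le\Var\varphi_i\le1$. As $\psi_i(b)$ is the average of $\frac1t\sum_j\chi_j$ over the neighbors of $b$, convexity gives $\Var\psi_i\le1/t$. Moreover, $\E\psi_i=\E\varphi_i\ge1-x_i/h$ by Jensen's inequality. Since $y\mapsto y^h$ is $h$-Lipschitz on $[0,1]$, the bound \eqref{eq:mid} implies
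\begin{equation}\label{eq:no}
\opt\le G\Bigl(\bigl(1-(1-\tfrac{x_i}h)^h\bigr)_{i\in[m]}\Bigr)+\frac{mh}{\sqrt t}+\frac{mh}\theta+(mh)^2\theta^2s.
\end{equation}

We choose $h$ large, then $t$ and $\theta$ large, and finally $s$ small. The right-hand sides of \eqref{eq:yes} and \eqref{eq:no} then come arbitrarily close to $\E_\mu g$ and $\E g(R_\mu)$, respectively, and their ratio exceeds $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
Let $\gamma:=\gamma(g)$, and choose disjoint sets $X,Y$ with $g(Y\mid X)>0$ and $\sum_{y\in Y}g(y\mid X)=\gamma g(Y\mid X)$. Let $g':=g(\,\cdot\mid X)$, and let $\mu$ select $Y$ with probability $\delta$ and $\emptyset$ otherwise. Then $\E_\mu g'=\delta g'(Y)$ and $\E g'(R_\mu)=\delta\gamma g'(Y)+O(\delta^2)$. Hence $\kappa(g')\ge1/\gamma$, and Proposition~\ref{prop:nphard} applies.

For $\gamma>0$, Lemmas~\ref{lem:upper} and~\ref{lem:inv} bound the greedy ratio by $\frac{\e^\gamma}{\e^\gamma-1}$. The difference $\frac{\e^\gamma}{\e^\gamma-1}-\frac1\gamma$ has derivative $\gamma^{-2}-(2\sinh\frac\gamma2)^{-2}>0$, and it equals $\frac1{\e-1}$ at $\gamma=1$.
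\end{proof}

\begin{rem}
Without contraction, an explicit representation can help considerably. The function $f_1$ from Proposition~\ref{prop:limit} has $\sigma(f_1)\ge|Y|$. It lies between $|Z|/2$ and $|Z|$, however, so $\kappa(f_1)\le\frac{2\e}{\e-1}$.
\end{rem}

\section{Outlook}

Augmentability and the submodularity ratio were introduced as sufficient conditions for the analysis of one algorithm. We have shown that, under basic closure properties, conditions of this kind are necessary, both for the greedy algorithm and for every algorithm with subexponentially many value queries. A class that is approximable in the oracle model, but not greedily, must fail one of these closure properties.

For closed classes without contraction, we have determined $\rho$ and $\rho^*$ only up to a factor of $\frac\e{\e-1}$. Since the two can differ by a factor arbitrarily close to this, an exact description needs a separate parameter for each. We leave open whether there are simple such parameters, and on which closed classes they coincide.

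A second question is whether Theorem~\ref{thm:main} has a counterpart for classes that are closed only under sums on disjoint ground sets. Weighted rank functions of bounded rank quotient form such a class. Theorem~\ref{thm:her} tells us when the greedy algorithm succeeds in this setting, but our way of hiding an optimum solution relies on overlapping sums.

\end{document}
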